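\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{DP-colorings of hypergraphs of even uniformity and coverings
of Boolean hypercube by faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coverings of the Boolean hypercube by antipodal pairs of
faces in order to estimate the least number $m(k)$ of edges in a
non-2-DP-colorable $k$-uniform hypergraph. Potapov showed that
$m(k)=2^{k-1}$ for odd $k$. For even $k$, Bernshteyn and Kostochka
proved that $1\le m(k)-2^{k-1}\le 2^{k/2}$, and they conjectured that
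the difference $m(k)-2^{k-1}$ is unbounded. We prove that it grows
exponentially: for all even $k\ge4$ it lies between $2^{\gamma k}$ and
$2^{(k+4)/3}$, where $\gamma>0$ is an absolute constant. We also show
that $m(4)=10$.
\end{abstract}

MSC 05C15, 05C65, 05C35, 05B40, 11B30

\section{Introduction}

A face of the Boolean hypercube $Q_2^n=\{0,1\}^n$ is written as a word
$a$ of length $n$ over $\{0,1,*\}$, with asterisks in the free
coordinates. The set $\supp a$ of the remaining coordinates is the
support of $a$. Exchanging $0$ and $1$ in $a$ gives the antipodal face
$\overline a$. A $k$-covering is a set of faces with supports of size
$k$ whose union is $Q_2^n$; it is a $k$-splitting if the faces are
disjoint. We call a $k$-covering \emph{antipodal} if it consists of
pairs $\{a,\overline a\}$ and different pairs have different supports.
We call it \emph{unary} if all its faces have different supports. Let
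$m(k)$ be the least number of pairs in an antipodal $k$-covering, and
let $m'(k)$ be the least number of faces in a unary $k$-covering. In
both cases $n$ is arbitrary. Counting vertices gives $m(k)\ge2^{k-1}$
and $m'(k)\ge 2^k$.

DP-colorings were introduced for graphs by Dvo\v{r}\'ak and Postle
\cite{DP} and for hypergraphs by Bernshteyn and Kostochka \cite{BK}.
The number $m(k)$ is also the least number of edges in a
non-2-DP-colorable $k$-uniform hypergraph. This translation, due to
Potapov \cite{P}, is recalled in Section 4.

The main theorem of \cite{P} says that $m(k)=2^{k-1}$ for all odd $k$.
For even $k$ the best bounds known to us are those of \cite{BK}:
$$2^{k-1}+1\le m(k)\le 2^{k-1}+2^{k/2},\qquad 9\le m(4)\le 10 .$$
Bernshteyn and Kostochka asked whether $m(k)\ge 2^{k-1}+2$ for at least
one $k$, and conjectured that $m(k)-2^{k-1}$ takes arbitrarily large
values. We prove this conjecture and improve both general bounds
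exponentially. Our main result is that, for an absolute constant
$\gamma>0$ and every even $k\ge4$,
\begin{equation}\label{main}
2^{k-1}+2^{\gamma k}\ \le\ m(k)\ \le\ 2^{k-1}+2^{\lfloor (k+4)/3\rfloor}.
\end{equation}
Thus the logarithm of the excess $m(k)-2^{k-1}$ is of order $k$. The
upper bound is smaller than that of \cite{BK} for all even $k\ge10$. We
do not determine the exact exponent. Our $\gamma$ comes from theorems
of additive combinatorics, and the proof gives no useful numerical
value for it.

It follows from (\ref{main}) that $m(4)=10$.\footnote{The abstract of
\cite{P} reports that the value $2^{k-1}+1$ is attained for $k=4$, with
a reference to Bernshteyn and Kostochka. Their example has $10$ edges.}
The same arguments improve both of the bounds
$2^k+1\le m'(k)\le 2^k+2^{\lceil k/2\rceil}$ from \cite{BK} for large
$k$.

\section{Coverings of a hypercube}

In this section we prove the upper bounds. When a new coordinate is
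added, all faces built earlier get an asterisk in it.

A \emph{switch} of length $b$ is a pair $P_0,P_1$ of $b$-splittings of
one hypercube, with no face in common, in which every face has a
\emph{class} and an \emph{output} from $\{0,1\}$. We require that

\begin{itemize}
\item[(S1)] faces with the same class and the same output have
different supports;
\item[(S2)] for every vertex, the face of $P_0$ and the face of $P_1$
containing it have the same class.
\end{itemize}
A vertex is \emph{critical} if these two faces have different outputs.

The \emph{short switch} has length $1$. It consists of $P_0=\{0*,1*\}$
and $P_1=\{*0,*1\}$. There is one class, and the output of a face is
its digit. The critical vertices are $01$ and $10$.

The \emph{long switch} has length $3$ and consists of the following
edges of $Q_2^4$.
$$
\begin{array}{cc|cc|cc|c}
\mbox{class}&\mbox{output}&\multicolumn{2}{c|}{P_0}&\multicolumn{2}{c|}{P_1}&\mbox{path}\\ \hline
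1&0&{*}000&110{*}&1{*}00&11{*}1&0000,1000,1100,1101,1111\\
1&1&{*}111&001{*}&0{*}11&00{*}0&1111,0111,0011,0010,0000\\
2&0&{*}001&101{*}&1{*}10&10{*}1&0001,1001,1011,1010,1110\\
2&1&{*}110&010{*}&0{*}01&01{*}0&1110,0110,0100,0101,0001
\end{array}
$$
The edges of each row form the path shown and have four different
directions, so (S1) holds. The two paths of a class form an $8$-cycle
whose edges belong alternately to $P_0$ and $P_1$, and the two cycles
partition the vertices. Hence $P_0$ and $P_1$ are splittings and (S2)
holds. (Such partitions into isometric paths and cycles go back to
Ramras \cite{R}; see also \cite{BGMV}.) The critical vertices are the
ends of the paths: $0000$, $0001$, $1110$, $1111$. What matters is that
\emph{the first three coordinates of a critical vertex are equal}.

\begin{proposition}\label{chain}
Take $p$ switches of lengths $b_1,\dots,b_p$ on disjoint sets of
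coordinates, and let $r=1+b_1+\dots+b_p$. After adding new coordinates,
let $Y$ be the set of vertices that are critical in all $p$ switches.
Then there are $2^r$ faces with pairwise different supports of size $r$
that cover all vertices outside $Y$.
\end{proposition}
Proof. For every sequence $\kappa=(\kappa_1,\dots,\kappa_p)$ of classes
and every $q\in\{0,1\}$ add a coordinate $w(\kappa,q)$. A \emph{run} is
a sequence $q_0,a_1,q_1,\dots,a_p,q_p$ in which $q_0\in\{0,1\}$, $a_i$
is a face from the splitting $P_{q_{i-1}}$ of the $i$th switch, and
$q_i$ is the output of $a_i$. There are $2^r$ runs. To a run with class
sequence $\kappa$ we assign the face that equals $a_i$ on the $i$th
switch, equals $q_0$ in the coordinate $w(\kappa,q_p)$, and has
asterisks elsewhere. Its support has size $r$.

The support determines the run. Indeed, it contains exactly one
coordinate $w(\kappa,q)$, which gives $\kappa$ and $q_p$. Once $q_i$ is
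known, (S1) gives $a_i$, and the splitting containing $a_i$ gives
$q_{i-1}$.

Let $x\notin Y$. For each of the two values of $q_0$ there is a unique
run in which every $a_i$ agrees with $x$. By (S2) these two runs have
the same class sequence $\kappa$. If $x$ is not critical in the $i$th
switch, they have the same $q_i$, and they coincide from that point on.
So they have the same $q_p$. One of them has $q_0=x_{w(\kappa,q_p)}$,
and its face contains $x$. $\square$

\begin{theorem}\label{upper}
For every $k\ge2$,
$$m(k)\le 2^{k-1}+2^{\lfloor (k+4)/3\rfloor}\qquad\mbox{and}\qquad
m'(k)\le 2^k+2^{\lfloor k/3\rfloor+2}.$$
\end{theorem}
Proof. Write $k=3s+d+2$ with $d\in\{0,1,2\}$. Apply Proposition
\ref{chain} to $s$ long and $d$ short switches, so that $r=k-1$. As in
\cite{BK}, add a coordinate and replace each face $a$ by $a0$ and
$\overline a1$. We get $2^{k-1}$ antipodal pairs with different
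supports of size $k$. They cover all vertices outside $Y$, because $Y$
is invariant under the antipodal map.

Now take the first three coordinates of every long switch, both
coordinates of every short switch, and $2-d$ new coordinates. On these
$k$ coordinates the vertices of $Y$ take $2^s2^d2^{2-d}=2^{s+2}$
values. So $Y$ is covered by $2^{s+1}$ antipodal pairs of faces with
one common support of size $k$.

It remains to make the supports different. For each such pair
$\{a,\overline a\}$ add its own new coordinate $u$, and choose distinct
$i,j\in\supp a$. Obtain $a'$ from $a$ by putting $*$ in position $i$
and $0$ in position $u$. Obtain $a''$ from $a$ by putting $*$ in
position $j$ and $1$ in position $u$. Then $a\subset a'\cup a''$, so we
may replace $\{a,\overline a\}$ by $\{a',\overline{a'}\}$ and
$\{a'',\overline{a''}\}$. The result is an antipodal $k$-covering with
$2^{k-1}+2^{s+2}$ pairs, and $s+2=\lfloor (k+4)/3\rfloor$.

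For the second bound write $k=3s+d+1$ with $d\in\{0,1,2\}$, so that the
same switches give $r=k$. Take the first three coordinates of the long
switches, the two coordinates of one short switch if $d\ge1$, and one
new coordinate if $d\ne1$. This shows that $Y$ is covered by
$2^{\lfloor k/3\rfloor+1}$ faces with a support of size $k$. Replace
each of them by two faces $a',a''$ as above. $\square$

\medskip

Short switches alone would give an excess of order $2^{k/2}$, the order
found in \cite{BK}.

\section{Spectra of coverings}

We regard subsets of $[n]=\{1,\dots,n\}$ as vectors over $\mathbb F_2$,
with addition $\oplus$. The \emph{trace} of $T$ on $J$ is $T\cap J$.
For an affine subspace $L$, the \emph{rank} $\rho(J)$ is the dimension
of the affine space $\{T\cap J: T\in L\}$. This is the rank function of
a matroid. A set $J$ is \emph{independent} if $\rho(J)=|J|$, and a
maximal independent set is an \emph{information set}. Taking traces on
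an information set $I$ is a bijection from $L$ to the subsets of $I$.

Let $\chi_T(x)=(-1)^{\sum_{i\in T}x_i}$. For a real function $f$ on
$Q_2^n$ put $\widehat f(T)=\E f\chi_T$ and
$\spec f=\{T:\widehat f(T)\ne0\}$. The degree of $f$ is the largest
size of a set in $\spec f$. Expectations and norms refer to the uniform
probability measure, so $|\widehat f(T)|\le\|f\|_1$. We write $\log$
for the binary logarithm.

Given a $k$-covering $A$, let $g_A(x)+1$ be the number of its faces
containing $x$, and let $f_A=2^kg_A$. The function $g_A$ is nonnegative
and integer-valued. Expanding the indicators of the faces, we obtain
\begin{equation}\label{coef}
\widehat{f_A}(\varnothing)=|A|-2^k,\qquad
\widehat{f_A}(T)=\sum_{a\in A:\ T\subset\supp a}(-1)^{\sum_{i\in T}a_i}
\quad (T\ne\varnothing).
\end{equation}
In particular, the degree is at most $k$. If $S$ is the support of a
face of $A$, then $\widehat{f_A}(S)=\pm1$ when $A$ is unary, and
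$\widehat{f_A}(S)=\pm2$ when $A$ is antipodal and $k$ is even. Since
$f_A\ge0$, we have $\widehat{f_A}(\varnothing)\ge|\widehat{f_A}(S)|$.
This gives the lower bounds of \cite{BK} and is their parity argument
in Fourier form. First we exclude equality.

\begin{proposition}\label{two}
If $k\ge4$ is even, then $m(k)\ge2^{k-1}+2$.
\end{proposition}
Proof. Suppose that an antipodal $k$-covering $A$ has $2^{k-1}+1$
pairs, and let $f=f_A$. Then $\E f=2$, and after a translation we may
assume that $f(0)>0$. Let $V$ be the linear span of the supports. For
every support $S$ we have $|\widehat f(S)|=\E f$, so $\chi_S$ is
constant on the set where $f>0$. Therefore
\begin{equation}\label{const}
\chi_T(x)=1\quad\mbox{whenever } T\in V\mbox{ and } f(x)>0 .
\end{equation}
Hence $\widehat f(T)=2$, and so $|T|\le k$, for all $T\in V$.

We have $\dim V\ge k$ because $|V|>2^{k-1}$. Every information set $I$
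of $V$ is contained in a member of $V$. It follows that $|I|=k$ and
$I\in V$. Fix such an $I$. For $i\in I$ let $T_i\in V$ have trace
$\{i\}$ on $I$. If $v\in T_i\setminus I$, then $I\oplus\{i,v\}$ is also
an information set. Thus $\{i,v\}\in V$, which means that
$T_i=\{i,v\}$.

Consequently $V$ is a direct sum, on disjoint sets of coordinates, of
spaces $\{\varnothing,\{i\}\}$ and of the spaces of all even subsets of
some sets $B_1,\dots,B_p$. Here $|B_j\cap I|=|B_j|-1$, and this number
is even because $I\in V$. The number of $k$-element members of $V$ is
therefore
$$\prod_j|B_j|\le\prod_j3^{(|B_j|-1)/2}\le3^{k/2}.$$
For $k\ge6$ this is less than $2^{k-1}+1$, a contradiction.

For $k=4$ equality is forced. So $|B_1|=|B_2|=3$, and the supports are
the nine sets $e\cup e'$, where $e\subset B_1$ and $e'\subset B_2$ have
size $2$. Since $\widehat f(e\cup e')=2$, a face with this support is
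nonconstant on $e$ if and only if it is nonconstant on $e'$. Call such
a face, and its pair, \emph{mixed}. By (\ref{coef}) and
$\widehat f(e)=\widehat f(e')=2$, each $e$ and each $e'$ lies in the
support of exactly one mixed pair. Thus we can denote the coordinates
in $B_1$ by $x_1,x_2,x_3$ and those in $B_2$ by $y_1,y_2,y_3$ so that
the $j$th mixed pair covers the set
$$x_{j+1}\ne x_{j+2},\qquad y_{j+1}=x_{j+1}\oplus\varepsilon_j,\qquad
y_{j+2}=x_{j+2}\oplus\varepsilon_j ,$$
with $\varepsilon_j\in\{0,1\}$ and indices modulo $3$. Two of the
$\varepsilon_j$ are equal, say $\varepsilon_1=\varepsilon_2$. A vertex
with $x=(0,0,1)$ and $y_i=x_i\oplus\varepsilon_1$ for all $i$ is then
covered twice. But (\ref{const}) requires $x_1=x_2=x_3$ at such a
vertex. $\square$

\medskip

For the exponential bound we need two theorems of additive
combinatorics. Let $\Delta\subset\mathbb F_2^n$ be nonempty and let
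$K\ge2$. Denote by $\mathcal E(\Delta)$ the number of quadruples in
$\Delta^4$ with zero sum.

\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers theorem} (see
\cite[Section 2.5]{TV}). If $\mathcal E(\Delta)\ge|\Delta|^3/K$, then
some $\Delta'\subset\Delta$ satisfies $|\Delta'|\ge K^{-O(1)}|\Delta|$
and $|\Delta'\oplus\Delta'|\le K^{O(1)}|\Delta'|$.
\item \emph{Polynomial Freiman--Ruzsa theorem} (Gowers, Green, Manners
and Tao \cite{GGMT}). If $|\Delta\oplus\Delta|\le K|\Delta|$, then
$\Delta$ is covered by at most $2K^{12}$ cosets of a subspace of size
at most $|\Delta|$.
\end{itemize}
All implied constants are absolute. The following use of these theorems
is standard in the study of integer-valued functions with small
spectral norm; compare Green and Sanders \cite{GS}.

\begin{lemma}\label{coset}
Let $K\ge2$ and $\|f\|_1=1$. Suppose that $|\widehat f(T)|\ge1/K$ for
all $T\in\Delta$ and that $|\spec f|\le K|\Delta|$. Then there is an
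affine subspace $L$ with $|L|\le|\Delta|$ and
$|\Delta\cap L|\ge K^{-O(1)}|\Delta|$.
\end{lemma}
Proof. Put $p=\sum_{T\in\Delta}\operatorname{sgn}\widehat f(T)\,\chi_T$.
Then $\|p\|_4^4\le\mathcal E(\Delta)$, and
$\|f\|_2^2\le|\spec f|\le K|\Delta|$. By H\"older's inequality,
$$|\Delta|/K\le\E fp\le\|f\|_{4/3}\|p\|_4\le
\|f\|_1^{1/2}\|f\|_2^{1/2}\|p\|_4\le
\bigl(K|\Delta|\,\mathcal E(\Delta)\bigr)^{1/4}.$$
So $\mathcal E(\Delta)\ge|\Delta|^3/K^5$. Apply the two theorems in turn
and take the coset containing the most elements of $\Delta'$. $\square$

\medskip

The next lemma is a bound on the multiplicity of a zero of a
polynomial, of the kind studied by Borwein, Erd\'elyi and K\'os
\cite{BEK}. We include a proof.

\begin{lemma}\label{peak}
If a function $f$ on $Q_2^N$ has degree at most $d<N$, then
$$\max|f|\le e^{-(N-d)^2/(24N)}\,2^N\|f\|_1 .$$
\end{lemma}
Proof. We may assume that $\max|f|=|f(0)|>0$ and $\sum_x|f(x)|=1$. Let
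$r=N-d$ and $P(z)=\sum_xf(x)z^{x_1+\dots+x_N}$. The character $\chi_T$
contributes a multiple of $(1-z)^{|T|}(1+z)^{N-|T|}$ to $P$, so $P$ has
a zero of order at least $r$ at $-1$. In the closed unit disk we have
$|P|\le1$ and $|P^{(r)}|\le N^r$. Taylor's formula gives
$|P(z)|\le(eN|z+1|/r)^r$ there. Hence $|P(-e^{i\theta})|\le e^{-r}$ for
$|\theta|\le r/(e^2N)$. By Jensen's formula,
$$\ln|f(0)|=\ln|P(0)|\le\frac1{2\pi}\int_{-\pi}^{\pi}
\ln|P(-e^{i\theta})|\,d\theta\le-\frac{r^2}{\pi e^2N},$$
and $\pi e^2<24$. $\square$

\begin{lemma}\label{restr}
Let $f\ne0$, let $R\subset[n]$, and let $\Delta$ be a family of sets
with different traces on $R$. There is a function $h$ of the
coordinates in $R$ such that $\|h\|_1=1$,
$\spec h\subset\{T\cap R:T\in\spec f\}$ and
$$\sum_{T\in\Delta}|\widehat h(T\cap R)|\ge
\sum_{T\in\Delta}|\widehat f(T)|\Big/\|f\|_1 .$$
\end{lemma}
Proof. Let $f_y$ be obtained from $f$ by giving the coordinates outside
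$R$ the values $y$. Then $|\widehat f(T)|\le\E_y|\widehat{f_y}(T\cap R)|$
and $\|f\|_1=\E_y\|f_y\|_1$. So $h=f_y/\|f_y\|_1$ is suitable for some
$y$ with $f_y\neq0$. $\square$

\begin{proposition}\label{sparse}
Let $f\ne0$ have integer Fourier coefficients, and let $\|f\|_1\le K$,
where $K\ge2$. Let $R\subset[n]$, and suppose that all sets in
$\mathcal P=\{T\cap R:T\in\spec f\}$ have size at most $d$. Then
$$\log|\mathcal P|\le d+O\bigl(\sqrt{d\log K}+\log K\bigr).$$
\end{proposition}
Proof. Choose one set of $\spec f$ for each trace and apply Lemma
\ref{restr}. We get $h$ with $\|h\|_1=1$, $\spec h\subset\mathcal P$ and
$\sum_T|\widehat h(T)|\ge|\mathcal P|/K$. Since $|\widehat h|\le1$, the
family $\Delta=\{T:|\widehat h(T)|\ge1/(2K)\}$ has at least
$|\mathcal P|/(2K)$ members. Lemma \ref{coset} gives an affine subspace
$L$, of dimension $N$ say, such that
$$|\Delta\cap L|\ge K^{-O(1)}2^N\qquad\mbox{and}\qquad
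2^N\ge K^{-O(1)}|\mathcal P| .$$
Apply Lemma \ref{restr} to $h$, the family $\Delta\cap L$ and an
information set of $L$. We get a function $h'$ on $Q_2^N$ of degree at
most $d$ with $\|h'\|_1=1$ and
$\sum_T|\widehat{h'}(T)|\ge K^{-O(1)}2^N$. Then
$$\max|h'|\ge\|h'\|_2^2\ge2^{-N}\Bigl(\sum_T|\widehat{h'}(T)|\Bigr)^2
\ge K^{-O(1)}2^N .$$
By Lemma \ref{peak}, either $N\le d$ or $(N-d)^2=O(N\log K)$. In both
cases $N\le d+O(\sqrt{d\log K}+\log K)$. $\square$

\medskip

The last ingredient is combinatorial. In its statement $k$ tends to
infinity along some sequence, $n$ depends on $k$ in an arbitrary way,
and every $o(k)$ is uniform in the other variables. We write
$\deg_H U$ for the number of members of $H$ containing $U$.

\begin{proposition}\label{family}
There is no sequence of affine subspaces $L\subset\mathbb F_2^n$ and
families $H\subset L$ of $k$-element sets with all of the following
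properties.
\begin{itemize}
\item[\rm(a)] $|H|=2^{k+o(k)}$ and $|L|=2^{k+o(k)}$.
\item[\rm(b)] $\deg_H U\le2^{k-|U|+o(k)}$ whenever $|U|\le k$.
\item[\rm(c)] For every $u\le k$, at most $2^{u+o(k)}\binom ku$ sets
$U$ of size $u$ have $\deg_H U>0$.
\item[\rm(d)] $\rho([n]\setminus S)\le k/2+o(k)$ for all $S\in H$.
\end{itemize}
\end{proposition}
Proof. Suppose that such a sequence exists.

\emph{Step 1. We may assume that $\rho(S)=k-o(k)$ for all $S\in H$.}
Choose $\eta\to0$ with $\eta k\to\infty$ so that the error terms in
(a)--(c) are at most $\eta k$ in absolute value. Let
$\cl U=\{v:\rho(U\cup\{v\})=\rho(U)\}$. Members of $L$ that agree on
$U$ also agree on $\cl U$. Hence $\deg_H U=\deg_H(S\cap\cl U)$ for
$U\subset S\in H$.

Take a uniformly random $S\in H$ with a uniformly random ordering
$v_1,\dots,v_k$ of its elements. For $0\le u<k$ let
$U=\{v_1,\dots,v_u\}$. The pair $(S,U)$ is uniformly distributed over
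$|H|\binom ku$ possibilities. By (a) and (c), the probability that
$\deg_H U<2^{k-u-3\eta k}$ is at most $2^{-\eta k}$. If this does not
happen, then (b) gives $|S\cap\cl U|\le u+4\eta k$. Therefore
$$\Pr(v_{u+1}\in\cl U)\le2^{-\eta k}+\frac{4\eta k}{k-u}.$$
The right-hand side tends to $0$ uniformly for $u\le(1-\sqrt\eta)k$.
Since $k-\rho(S)$ is the number of $u$ with $v_{u+1}\in\cl U$, its
expectation is $o(k)$. By Markov's inequality, $\rho(S)=k-o(k)$ for at
least half of $H$. Discard the other members; this preserves (a)--(d).
Now every subset $J$ of a member of $H$ has rank $|J|-o(k)$.

We shall use the following fact several times.

\begin{itemize}
\item[$(*)$] Let $L'$ be an affine subspace and let $H'\subset L'$ with
$|H'|\ge2^{-o(k)}|L'|$. Let $J$ have size $O(k)$ and rank $|J|-o(k)$
with respect to $L'$. Then all but $o(|H'|)$ sets $T\in H'$ satisfy
$|T\cap J|=|J|/2+o(k)$.
\end{itemize}
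Indeed, a random member of $L'$ has a uniformly distributed trace on a
maximal independent subset of $J$. By Hoeffding's inequality, the size
of this trace deviates from its mean by more than $\delta k$ with
probability at most $2e^{-\Omega(\delta^2k)}$. It suffices to let
$\delta$ tend to $0$ slowly enough.

\emph{Step 2. There are $S,S'\in H$ such that $U=S\cap S'$ satisfies
$|U|=k/2+o(k)$ and $\deg_H U\ge2^{k/2-o(k)}$.} Apply $(*)$ with $J=S$
for each $S\in H$. It shows that for some $u=k/2+o(k)$ there are
$2^{2k-o(k)}$ pairs $S,S'\in H$ with $|S\cap S'|=u$. For a given $S$,
at most $|L|2^{-\rho(S)}=2^{o(k)}$ sets $S'$ have a given trace on $S$.
So we obtain $2^{2k-o(k)}$ different pairs $(S,S\cap S')$. By (c),
their second entries take at most $2^{3k/2+o(k)}$ values. One of these
values is the required $U$.

\emph{Step 3.} Partition $[n]$ into
$$U,\qquad W=S\setminus U,\qquad W'=S'\setminus U,\qquad
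Z=[n]\setminus(S\cup S').$$
The affine subspace $L_U=\{T\in L:T\supset U\}$ has
$|L|2^{-\rho(U)}=2^{k/2+o(k)}$ members. By Step 2, a fraction
$2^{-o(k)}$ of them belong to $H$. The rank of a set $J$ with respect
to $L_U$ is $\rho(J\cup U)-\rho(U)$. For $W$ and $W'$ this rank differs
from the size by $o(k)$. Let $Z_0$ be a maximal subset of $Z$ that is
independent with respect to $L_U$; then $|Z_0|\le\dim L=O(k)$. Applying
$(*)$ in $L_U$ to $W$, $W'$ and $Z_0$, we find $T\in H\cap L_U$ with
$$k=|T|\ge|U|+\frac{|W|+|W'|+|Z_0|}2-o(k)=k+\frac{|Z_0|}2-o(k).$$
Hence $|Z_0|=o(k)$, that is, $\rho(Z\cup U)=k/2+o(k)$. Also
$Z\cup W'=[n]\setminus S$. So submodularity and (d) give
$$\rho(Z)\le\rho(Z\cup U)+\rho(Z\cup W')-\rho(Z\cup S')\le o(k).$$

On the other hand, apply $(*)$ in $L$ to $S$ and $W'$. We find $T\in H$
with $|T\cap S|=k/2+o(k)$ and $|T\cap W'|=k/4+o(k)$. Then
$|T\cap Z|=k/4+o(k)$, and Step 1 gives
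$\rho(Z)\ge\rho(T\cap Z)=k/4+o(k)$. This is a contradiction. $\square$

\begin{theorem}\label{poly}
There is $\gamma_0>0$ such that the following holds for all
sufficiently large $k$ and all $n$. Let $g$ be a nonnegative
integer-valued function of degree $k$ on $Q_2^n$, and suppose that
$\spec g$ contains at least $2^{k-1}$ sets of size $k$. Then
$2^k\,\E g\ge2^{\gamma_0k}$.
\end{theorem}
Proof. Put $f=2^kg$ and $t=\E f=\|f\|_1$. As a multilinear polynomial
in $x_1,\dots,x_n$, the function $g$ has degree $k$ and integer
coefficients. Since $x_i=(1-\chi_{\{i\}})/2$, all $\widehat f(T)$ are
integers. Thus $1\le|\widehat f(T)|\le t$ for $T\in\spec f$.

If the theorem is false, there is a sequence of such functions with
$k\to\infty$ and $t=2^{o(k)}$. We shall construct $L$ and $H$ that
contradict Proposition \ref{family}. Let $H_0$ consist of the
$k$-element sets in $\spec f$.

For $|U|\le k$, let $f_U$ be the average of $f\chi_U$ over the
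coordinates in $U$, so that
$$f_U=\sum_{T\supset U}\widehat f(T)\chi_{T\setminus U}.$$
This function has degree at most $k-|U|$, and $\|f_U\|_1\le t$.
Proposition \ref{sparse} with $R=[n]$ gives
\begin{equation}\label{up}
|\{T\in\spec f:T\supset U\}|\le2^{k-|U|+o(k)} .
\end{equation}
In particular, $|\spec f|\le2^{k+o(k)}$.

The values of $f_U$ are integer multiples of $2^{k-|U|}$. If $U$ is
contained in a member of $H_0$, then $\|f_U\|_1\ge1$, and so
$$t^2\,|\{T\in\spec f:T\supset U\}|\ge\|f_U\|_2^2\ge
2^{k-|U|}\|f_U\|_1\ge2^{k-|U|}.$$
Each $T\in\spec f$ has at most $\binom ku$ subsets of size $u$. Double
counting shows that the number of such sets $U$ of size $u$ is at most
$$t^2\,2^{u-k}\,|\spec f|\binom ku\le2^{u+o(k)}\binom ku .$$
Together with (\ref{up}), this proves (b) and (c) for every subfamily
of $H_0$.

Since $|H_0|\ge2^{k-1}$, Lemma \ref{coset} applies to $f/t$ and
$\Delta=H_0$ with $K=2^{o(k)}$. We get a coset $L$ of a subspace $V$
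such that both $L$ and $H_1=H_0\cap L$ have $2^{k+o(k)}$ members.

Now we use the nonnegativity of $f$. Call $S,S'\in H_1$ \emph{partners}
if $S\oplus S'\in\spec f$, and let $M$ be the number of ordered pairs
of partners. For
$p=\sum_{S\in H_1}\operatorname{sgn}\widehat f(S)\,\chi_S$, the
Cauchy--Schwarz inequality with weight $f$ gives
$$|H_1|^2\le(\E fp)^2\le\E f\cdot\E fp^2\le t^2M .$$
Let $H$ consist of the sets in $H_1$ having at least $|H_1|/(2t^2)$
partners. Then $|H|\ge|H_1|/(2t^2)$, so (a) holds.

To prove (d), fix $S\in H$ and consider the convolution
$F(x)=\E_y\,f(x\oplus y)f(y)\chi_S(y)$. We have $\|F\|_1\le t^2$, and
$\widehat F(T)=\widehat f(T)\widehat f(T\oplus S)$ is an integer. If
$T\in\spec F$, then
$$2|T\setminus S|+k=|T|+|T\oplus S|\le2k ,$$
so $|T\setminus S|\le k/2$. By Proposition \ref{sparse}, the sets of
$\spec F$ have at most $2^{k/2+o(k)}$ different traces on
$[n]\setminus S$. For every partner $S'$ of $S$, the set $S\oplus S'$
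belongs to $V\cap\spec F$. Hence $|V\cap\spec F|\ge2^{-o(k)}|V|$. Each
trace on $[n]\setminus S$ is shared by at most
$|V|2^{-\rho([n]\setminus S)}$ members of $V$. It follows that
$2^{\rho([n]\setminus S)}\le2^{k/2+o(k)}$, which is (d). $\square$

\begin{theorem}\label{lower}
There is $\gamma>0$ such that $m(k)\ge2^{k-1}+2^{\gamma k}$ for all even
$k\ge4$, and $m'(k)\ge2^k+2^{\gamma k}$ for all sufficiently large $k$.
\end{theorem}
Proof. Let $A$ be a unary $k$-covering, or an antipodal $k$-covering
with $k$ even. Its faces have at least $2^{k-1}$ different supports,
and by (\ref{coef}) all of them belong to $\spec g_A$. For large $k$,
Theorem \ref{poly} gives $|A|-2^k=2^k\,\E g_A\ge2^{\gamma_0k}$. Hence
$m'(k)\ge2^k+2^{\gamma_0k}$ for large $k$, and
$m(k)\ge2^{k-1}+2^{\gamma_0k-1}$ for large even $k$. By Proposition
\ref{two}, the remaining even $k\ge4$ are covered by taking $\gamma$
small enough. $\square$

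\section{2-DP-colorings}

Let $G$ be a $k$-uniform hypergraph on $[n]$ without multiple edges.
Suppose that on each edge $e$ we forbid one map
$\varphi_e:e\to\{0,1\}$ together with its complement
$\varphi_e\oplus1$. The hypergraph is \emph{2-DP-colorable} if, however
the maps $\varphi_e$ are chosen, some coloring $[n]\to\{0,1\}$ has no
forbidden restriction to an edge.

Colorings are the vertices of $Q_2^n$. Those that extend $\varphi_e$
form a face with support $e$, and those that extend
$\varphi_e\oplus1$ form the antipodal face. Thus $G$ is not
2-DP-colorable exactly when its edges are the supports of an antipodal
$k$-covering \cite{P}. Theorems \ref{upper} and \ref{lower} now give
the result announced in (\ref{main}).

\begin{corollary}
There is $\gamma>0$ such that the following holds for every even
$k\ge4$. Every $k$-uniform hypergraph with fewer than
$2^{k-1}+2^{\gamma k}$ edges is 2-DP-colorable, and some $k$-uniform
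hypergraph with $2^{k-1}+2^{\lfloor(k+4)/3\rfloor}$ edges is not.
\end{corollary}

Bernshteyn and Kostochka \cite[Section 2.1]{BK} constructed a
non-2-DP-colorable $4$-uniform hypergraph with $10$ edges. Proposition
\ref{two} shows that their example is optimal.

\begin{corollary}
The least number of edges in a non-2-DP-colorable $4$-uniform
hypergraph is $10$.
\end{corollary}

As noted in \cite{BK}, $m'(k)$ is the least number of clauses in an
unsatisfiable $k$-CNF formula whose clauses have pairwise different
sets of variables.

\begin{corollary}
For all sufficiently large $k$, the least number of clauses in such a
formula lies between $2^k+2^{\gamma k}$ and
$2^k+2^{\lfloor k/3\rfloor+2}$.
\end{corollary}

The exact rate of growth remains open.

\begin{problem}
Does $\frac1k\log\bigl(m(k)-2^{k-1}\bigr)$ converge as $k\to\infty$
through even values, and if so, what is the limit?
\end{problem}

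By (\ref{main}), all limit points lie in $[\gamma,1/3]$. Improving the
constant in Theorem \ref{poly} cannot by itself close this gap. To see
this, let $k$ be even and $N\geq3$ odd. Take the indicators of $k/2-1$
events $x_1=x_2=x_3$ on disjoint triples of coordinates, and multiply
their product by $z(z-1)/2$, where $z=y_1+\dots+y_N-(N-1)/2$ and the
$y_i$ are further coordinates. The resulting function $g$ is
nonnegative and integer-valued, has degree $k$, and satisfies
$2^k\,\E g=(N-1)/2$. Its spectrum contains $3^{k/2-1}\binom N2$ sets of
size $k$, which is at least $2^{k-1}$ for some $N=O((4/3)^{k/4})$. So
$\gamma_0\le\frac14\log\frac43<0.104$. A lower bound with exponent
$1/3$ would have to use further properties of coverings.

\end{document}
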